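\documentclass[11pt]{amsart}
\usepackage[a4paper, top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Comp}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\Pp}{\mathbf P_+}
\newcommand{\Pm}{\mathbf P_-}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\diag}{diag}
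\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Contractive realizations at Agler norm one]{Contractive realizations at Agler norm one for intersections of discs on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational matrix function on an intersection of discs is known to have a finite dimensional contractive realization if its Agler norm is strictly less than one. We remove the strictness for two discs, with the McMillan degree as the order, for convex intersections, and for three discs without cusps. For five discs it cannot be removed, even for an affine function. For any number of discs without cusps or isolated points, the order needed at norm $1-\eps$ is $O(\log(1/\eps))$, and this rate is sharp.
\end{abstract}

\maketitle

\section{Introduction}

By Arov's theorem \cite{Arov}, every rational matrix function bounded by one on the unit disc $\mathbb D$ is the transfer function of a contractive matrix. On the polydisc, Agler \cite{Agler} characterized the transfer functions of contractive operators through a norm defined by commuting contractions. For a rational function the operator can be taken to be a matrix in two variables \cite{Kummert,Knese} (see also \cite{BPWW2}), and in more variables if the function is regular on the closed polydisc and the norm inequality is strict \cite{GKVW}.

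Baran, Pikul, Woerdeman and Wojtylak \cite{BPWW} brought this theory to plane sets with holes. Let
\[
\Omega=\Omega_1\cap\dots\cap\Omega_k,\qquad \Omega_j=\gamma_j^{-1}(\overline{\mathbb D}),\qquad \gamma_j=p_{-,j}/p_{+,j},
\]
where the $\gamma_j$ are M\"obius maps, $\deg p_{\pm,j}\le1$, and $\Omega_1$ is bounded. We assume throughout that the interior $\Omega^\circ$ is nonempty. Let $\cT_\Omega$ consist of the Hilbert space operators $T$ with $p_{+,j}(T)$ invertible and $\|\gamma_j(T)\|\le1$ for all $j$. A rational $n\times n$ matrix function $F$ without poles on $\Omega$ has the \emph{Agler norm} $\|F\|_{\cT_\Omega}=\sup_{T\in\cT_\Omega}\|F(T)\|$. A \emph{contractive realization of order $m$} of $F$ is a contraction $\smat{A&B\\C&D}$ on $\Comp^{km+n}$ such that
\begin{equation}\label{real}
F(z)=D+C\Pm(z)_m\big(\Pp(z)_m-A\Pm(z)_m\big)^{-1}B,\qquad z\in\Omega^\circ,
\end{equation}
where $\mathbf P_\pm(z)_m=\diag(p_{\pm,j}(z))_{j=1}^k\otimes I_m$.

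The main theorem of \cite{BPWW} provides such a realization whenever $\|F\|_{\cT_\Omega}<1$. It leaves out the functions of norm one, and it gives no bound on $m$. As far as we know, both issues have remained open, even for the annulus. In that case Agler, Lykova and Young \cite{ALY} showed that a solvable Pick problem has \emph{some} solution with a finite dimensional realization, and Putinar and Tsikalas \cite{PT} found the sharp comparison of the Agler norm with the supremum norm.

We show that the answer at norm one depends on the discs. Call $\Omega$ \emph{regular} if at each $z\in\partial\Omega$ there is a direction pointing nontangentially into every $\Omega_j$ with $z\in\partial\Omega_j$. This rules out cusps and isolated points, and it allows corners and overlapping holes.

\begin{theorem}\label{main}
Let $F$ be a rational $n\times n$ matrix function of McMillan degree $d$, without poles on $\Omega$, and let $\|F\|_{\cT_\Omega}\le1$.
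\begin{enumerate}[\rm(a)]
\item If $k\le2$, then $F$ has a contractive realization of order $d$. If all the $\Omega_j$ are bounded discs or half-planes, it has one of order $d+n$.
\item If $k=3$ and $\Omega$ is regular, then $F$ has a contractive realization of finite order.
\item If $\Omega$ is regular and $k$ is arbitrary, then $(1-\eps)F$ has a contractive realization of order $O(\log(1/\eps))$ as $\eps\to0+$.
\end{enumerate}
On the other hand, consider the regular intersection of five discs and the function
\begin{equation}\label{example}
\Omega=\big\{z:\ |z|\le1,\ |z-\sqrt5(\pm1\pm\ii)|\ge3\big\},\qquad F(z)=\frac{z-2-2\ii}{3}.
\end{equation}
Then $\|F\|_{\cT_\Omega}=1$, the function $F$ has no contractive realization of finite order, and the rate in {\rm(c)} is attained.
\end{theorem}

So the non-strict version of the theorem of \cite{BPWW} is true for the annulus and for a disc with two disjoint holes, and false in general. We do not settle the general case of four discs, three discs with a cusp, or a disc with three or more disjoint holes.

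Part (a) uses the truncated GNS method from the convex Positivstellensatz of Helton, Klep and McCullough \cite{HKM}. Its convex case is a hereditary counterpart of that theorem and of its rational version by Pascoe \cite{Pascoe}. Its two-disc case resembles the generalized Kalman--Yakubovich--Popov lemma for arcs \cite{IH}. Parts (b) and (c) rest on a different fact, Proposition~\ref{analytic}: even at norm one, there is an Agler decomposition that is analytic across $\partial\Omega$.

Section~\ref{s2} prepares the results on Agler decompositions. Section~\ref{s3} contains the proofs of (a)--(c), and Section~\ref{s4} treats the example \eqref{example}. In Section~\ref{s5} we specialize to the annulus.

Let us fix some notation. We write $\cR=\cR(\Omega)$ for the rational functions without poles on $\Omega$, and $\cO$ for the germs of analytic functions on $\Omega$. Elements of $\cR^n$ and $\cO^n$ are rows. For operator-valued functions $f,g$, the symbol $g^*f$ denotes the kernel $(z,w)\mapsto g(w)^*f(z)$, and $\Phi_F:=I-F^*F$. For a vector $\xi$, we write $\xi^*=\langle\,\cdot\,,\xi\rangle$.

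\section{Agler decompositions on intersections of discs}\label{s2}

Put $\rho_0=1$ and $\rho_j=p_{+,j}^*p_{+,j}-p_{-,j}^*p_{-,j}$ for $j\ge1$. The disc $\Omega_j$ determines $\rho_j$ up to a positive factor, and $\Omega^\circ$ is the set where all $\rho_j(z,z)$ are positive. After a translation we may assume $0\in\Omega^\circ$, and after scaling
\begin{equation}\label{rho}
\rho_j(z,w)=(1-a_jz)\overline{(1-a_jw)}-s_j^2z\bar w,\qquad a_j\in\Comp,\ s_j>0,\ j=1,\dots,k.
\end{equation}
A matrix $F$ over $\cR$ of McMillan degree $d$ can then be written as
\begin{equation}\label{minimal}
F(z)=D_0+zC_0e(z),\qquad e(z)=(I_d-zA_0)^{-1}B_0,
\end{equation}
with $(A_0,B_0)$ controllable, $(C_0,A_0)$ observable, and $I-zA_0$ invertible off the poles of $F$; see \cite{BGKR}.

A kernel $K$ that is analytic in $(z,\bar w)$ for $z,w$ in a neighbourhood $U$ of $\Omega$ is evaluated at $T\in\cT_\Omega$ by a double Cauchy integral, with $T^*$ on the left. Thus $(\rho_jf^*f)(T)=f(T)^*\rho_j(T)f(T)\ge0$. Von Neumann's inequality gives $\|(\lambda-T)^{-1}\|\le1/\max_j\dist(\lambda,\Omega_j)$, and therefore
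\begin{equation}\label{calculus}
\|K(T)\|\le C_U\sup_{U\times U}\|K\|,\qquad T\in\cT_\Omega .
\end{equation}

By an \emph{Agler decomposition} of $F$ we mean an identity
\begin{equation}\label{dec}
\Phi_F=\sum_{j=0}^k\rho_j\,h_j^*h_j .
\end{equation}
The next two lemmas are the standard lurking contraction argument and Archimedean Positivstellensatz, cf.\ \cite{Agler,HM,GKVW}. We prove them in the form that we need.

\begin{lemma}\label{lurk}
Let $F\in\cM_n(\cR)$. If \eqref{dec} holds on a nonempty open subset of $\Omega^\circ$, and $h_1,\dots,h_k$ have at most $m$ rows each, then $F$ has a contractive realization of order $m$. Conversely, such a realization gives \eqref{dec} on $\Omega^\circ$ with rational $h_j$, having $m$ rows for $j\ge1$. If $\Omega$ is regular, it also gives $\|F\|_{\cT_\Omega}\le1$.
\end{lemma}

\begin{proof}
Add zero rows if necessary, and let $h$ be the column of $h_1,\dots,h_k$. By \eqref{dec}, the rule
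\[
\big(\Pm(z)_mh(z)u,\ u\big)\longmapsto\big(\Pp(z)_mh(z)u,\ F(z)u\big)
\]
extends to a contraction $\Gamma=\smat{A&B\\C&D}$. Eliminating $h$ gives \eqref{real}. Conversely, take $h=((\Pp)_m-A(\Pm)_m)^{-1}B$ and $h_0=(I-\Gamma^*\Gamma)^{1/2}\smat{(\Pm)_mh\\I}$.

We have $\rho_j(z,z)\|h_j(z)\|^2\le1$ on $\Omega^\circ$. If $\Omega$ is regular, each $z_0\in\partial\Omega$ is the end of a segment in $\Omega^\circ$ on which $\rho_j(z,z)\ge c|z-z_0|$ with $c>0$. Hence $h_j$ has no pole on $\Omega$, and \eqref{dec} can be evaluated at every $T\in\cT_\Omega$.
\end{proof}

Let $\cC_n$ be the cone of finite sums of kernels $\rho_jf^*f$, with $0\le j\le k$ and $f\in\cR^n$.

\begin{lemma}\label{psatz}
Let $K$ be a finite sum of kernels $\pm f^*f$, $f\in\cR^n$. If $K(T)\ge\delta I$ for some $\delta>0$ and all $T\in\cT_\Omega$, then $K\in\cC_n$.
\end{lemma}

\begin{proof}
The functions $\phi\in\cR$ such that $c-\phi^*\phi\in\cC_1$ for some $c>0$ form an algebra. It contains every M\"obius map $\phi$ of $\Omega_j$ onto $\overline{\mathbb D}$, because $1-\phi^*\phi=\rho_j\psi^*\psi$ with $\psi\in\cR$. By partial fractions it is all of $\cR$. Hence $I$ is an order unit for $\cC_n$.

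If $K\notin\cC_n$, there is therefore a linear functional $L$, nonnegative on $\cC_n$, with $L(I)=1$ and $L(K)\le0$. Form a Hilbert space from $\cR^n$ and $\langle f,g\rangle=L(g^*f)$. Every element of $\cR$ acts boundedly on it, and multiplication by $z$ is an operator $T\in\cT_\Omega$. For the $n$-tuple $\mathbf 1$ of rows of $I$ we get $L(K)=\langle K(T)\mathbf 1,\mathbf 1\rangle\ge\delta$, a contradiction.
\end{proof}

Passing to a limit in Lemma~\ref{psatz} gives a decomposition on $\Omega^\circ$ only. We now improve it by replacing the dynamics on the unobservable states.

\begin{proposition}\label{analytic}
Let $\Omega$ be regular, and let $F$ be a matrix over $\cR$ with $n$ columns and $\|F\|_{\cT_\Omega}\le1$. Then \eqref{dec} holds on a neighbourhood of $\Omega$, with analytic functions $h_j$ whose values are operators from $\Comp^n$ to Hilbert spaces $E_j$.

Moreover, put $E=E_1\oplus\dots\oplus E_k$ and $h=h_1+\dots+h_k$. There are an orthogonal projection $Q$ on $E$ and a bounded operator $Y:E_0\to E$ such that
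\begin{enumerate}[\rm(i)]
\item the ranges of all $(I-Q)h(z)$ lie in one finite dimensional space;
\item $\sum_{j=1}^k\rho_j(z,w)\,Qh_j(z)=\bar w\,Yh_0(z)$ for $z\in\Omega$ and $w\in\Comp$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a realization on $\Omega^\circ$.}
By Lemma~\ref{psatz}, $\Phi_F+\eps I=\sum_j\rho_jK_j^\eps$ with positive semidefinite kernels $K_j^\eps$. Their values on the diagonal show that these kernels are locally bounded on $\Omega^\circ\times\Omega^\circ$ as $\eps\to0$. Montel's theorem gives $\Phi_F=\sum_{j=0}^k\rho_jg_j^*g_j$ on $\Omega^\circ$, with analytic $g_j$.

For $j\ge1$ let $E_j$ be the target space of $g_j(z)$. On $E$ put $\ba=\bigoplus a_jI$ and $\bs=\bigoplus s_jI$, and let $g=g_1+\dots+g_k$. By \eqref{rho}, some contraction $\smat{A&B\\C&D}$ maps $(z\bs g(z)u,u)$ to $((I-z\ba)g(z)u,F(z)u)$. With $M=\ba+A\bs$ and the notation \eqref{minimal}, this means
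\[
(I-zM)g(z)=B,\qquad C\bs g(z)=C_0e(z),\qquad D=D_0 .
\]
The operator $I-zM$ is invertible for $z\in\Omega^\circ$, because $\|z\bs(I-z\ba)^{-1}\|<1$.

Let $\cH$ be the closed span of the ranges of the $g(z)$. It contains the range of $B=g(0)$. It is invariant under $M$ and $(I-zM)^{-1}$, since
\[
Mg(w)=\frac{g(w)-g(0)}{w},\qquad (I-zM)^{-1}g(w)=\frac{zg(z)-wg(w)}{z-w}.
\]
The first formula also holds for $A_0$ and $e$, so by induction $C\bs M^ig=C_0A_0^ie$ for all $i\ge0$. Observability now gives a bounded map $\pi:\cH\to\Comp^d$ with $\pi g=e$, and controllability makes it surjective. On $\cH$ we have $\pi M=A_0\pi$ and $C\bs=C_0\pi$, and also $\pi B=B_0$. It follows that $\cH_0=\ker\pi$ is invariant under $M$, and that $I-zM$ is invertible on $\cH_0$ for $z\in\Omega^\circ$.

\emph{Step 2: a new state operator.}
Let $Q$ be the projection of $E$ onto $\cH_0$, and let $\iota:\Comp^d\to\cH\ominus\cH_0$ be the inverse of $\pi$ there. For $x\in\cH$ and $u\in\Comp^n$, contractivity says that
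\begin{equation}\label{diss}
\|Mx+Bu-\ba x\|^2+\|C_0\pi x+D_0u\|^2\le\|\bs x\|^2+\|u\|^2 .
\end{equation}
Applying $I-Q$ inside the first norm preserves the inequality. Hence there are a Hilbert space $E_0$ and a bounded operator $S:\cH\oplus\Comp^n\to E_0$ with
\begin{equation}\label{S}
\begin{split}
\|S(x,u)\|^2={}&\|\bs x\|^2+\|u\|^2-\|C_0\pi x+D_0u\|^2\\
&-\|\iota(A_0\pi x+B_0u)-(I-Q)\ba x\|^2 .
\end{split}
\end{equation}

We claim that, for $X=Q\ba|_{\cH_0}$, the operator $I-zX$ is invertible for all $z\in\Omega$. By \eqref{diss} and \eqref{S}, the operators $X_t=(1-t)M|_{\cH_0}+tX$, $0\le t\le1$, satisfy $\|(X_t-\ba)y\|\le\|\bs y\|$ on $\cH_0$. So for $z\in\Omega^\circ$,
\[
\|(I-zX_t)y\|\ge\|(I-z\ba)y\|-\|z\bs y\|\ge c(z)\|y\|,\qquad c(z)>0 .
\]
Since $I-zX_0$ is invertible, the continuity method shows that $I-zX$ is invertible on $\Omega^\circ$.

Next let $z\in\Omega$. For a unit vector $y=(y_1,\dots,y_k)\in\cH_0$ put $\theta_j=\|y_j\|^2$ and $\rho_\theta=\sum_j\theta_j\rho_j$. Then
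\begin{gather*}
\|(I-zX)y\|^2=\|(I-z\ba)y\|^2-\|z(I-Q)\ba y\|^2\ge\rho_\theta(z,z)\ge0,\\
\langle(I-zX)y,y\rangle=\rho_\theta(z,0).
\end{gather*}
Suppose that $\rho_\theta(z,z)=\rho_\theta(z,0)=0$ for some probability vector $\theta$. Then $z\ne0$, and $\rho_\theta(z,\cdot)$, which is affine in $\bar w$, vanishes identically. So $z$ is a critical point of $\zeta\mapsto\rho_\theta(\zeta,\zeta)$. But $z\in\partial\Omega_j$ whenever $\theta_j>0$, and regularity provides a direction in which this function has positive derivative. This is a contradiction. By compactness, $I-zX$ is bounded below uniformly on $\Omega$. As $\Omega^\circ$ is dense in $\Omega$, the claim follows.

\emph{Step 3: the decomposition.}
The formulas
\[
h(z)=\iota e(z)+z(I-zX)^{-1}Q\ba\,\iota e(z),\qquad h_0(z)u=S(zh(z)u,u)
\]
define analytic functions near $\Omega$. Let $h_j$ be the component of $h$ in $E_j$. We have $(I-Q)h=\iota e$, which is (i), and $Q(I-z\ba)h=0$. Consequently, for $x=zh(z)u$, the two subtracted norms in \eqref{S} are those of $F(z)u$ and $(I-z\ba)h(z)u$. Polarizing \eqref{S} gives \eqref{dec}. It also gives, for $y\in\cH_0$,
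\[
\langle h_0(z)u,S(y,0)\rangle=\big\langle\big(z\bs^2+\ba^*(I-z\ba)\big)h(z)u,y\big\rangle .
\]
Since $\sum_{j\ge1}\rho_j(z,w)h_j=(I-z\ba)h-\bar w\big(z\bs^2+\ba^*(I-z\ba)\big)h$, statement (ii) holds with $Y$ the adjoint of $y\mapsto-S(y,0)$.
\end{proof}

\section{Contractive realization without the strict inequality}\label{s3}

This section contains three realization theorems. The first is finite dimensional in nature and needs no regularity. The other two start from Proposition~\ref{analytic}.

\begin{theorem}\label{two}
Let $F\in\cM_n(\cR)$ have McMillan degree $d$, and let $\|F\|_{\cT_\Omega}\le1$.
\begin{enumerate}[\rm(i)]
\item If $k\le2$, then $F$ has a contractive realization of order $d$.
\item If the interiors of $\Omega_1,\dots,\Omega_k$ do not cover the Riemann sphere, then $F$ has a contractive realization of order $d+n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only use that $\|F(T)\|\le1$ for matrices $T$ with all $\rho_j(T)\ge0$. This remains true after a M\"obius change of variable, even one that makes $\Omega$ unbounded. Such a change preserves $d$ and the numbers of rows in \eqref{dec}.

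In (i), if one disc contains the other we discard the larger one. We may then assume that $\Omega$ is a concentric annulus, or, by sending a common point of the circles to $\infty$, that the $\Omega_j$ are half-planes. In (ii) we send an uncovered point to $\infty$, so that the coefficient $\kappa_j$ of $z\bar w$ in $\rho_j$ is nonpositive. In each case we keep $0\in\Omega^\circ$.

Take $e$ from \eqref{minimal}. Let $W$ be the span of the rows of $e$, and let $V$ be the span of the constant rows and the rows of $ze$. Then $\dim W\le d$ and $\dim V\le d+n$. The space $V$ contains $W$, $zW$ and the rows of $F$. Put $W'=W$ in (i) and $W'=V$ in (ii), and let $V'=V+zW'$. Let $\cC'$ be the cone generated by the kernels $f^*f$, $f\in V'$, and $\rho_jf^*f$, $f\in W'$. In an element of $\cC'$, each $j\ge1$ needs at most $\dim W'$ terms. By Lemma~\ref{lurk} it suffices to prove $\Phi_F\in\cC'$.

Choose a finite set $Z\subset\Omega^\circ$ on which no nonzero element of $V'$ vanishes identically. The functional $L_0(K)=\sum_{z\in Z}\tr K(z,z)$ is positive on the nonzero generators of $\cC'$. It thus bounds each of the $k+1$ positive semidefinite kernels that make up an element of $\cC'$, and so $\cC'$ is closed.

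Suppose $\Phi_F\notin\cC'$. Separate, and add a small multiple of $L_0$. We obtain a functional $L$ that is positive on the nonzero generators and has $L(\Phi_F)<0$. Give $V'$ the inner product $\langle f,g\rangle=L(g^*f)$. We claim that some operator $T$ on $V$ satisfies
\begin{equation}\label{ext}
Tf=zf\quad(f\in W),\qquad\rho_j(T)\ge0\quad(j=1,\dots,k).
\end{equation}

In (ii), let $T$ be the compression of multiplication by $z$ to $V$. Then
\[
\langle\rho_j(T)f,f\rangle=L(\rho_jf^*f)+\kappa_j\big(\|Tf\|^2-\|zf\|^2\big)\ge0 .
\]
For the annulus $r\le|z-\alpha|\le R$ we have $r\|f\|\le\|(z-\alpha)f\|\le R\|f\|$ on $W$. Define $T-\alpha$ on $V\ominus W$ as $R$ times a unitary onto $V\ominus(z-\alpha)W$.

For half-planes, write $\rho_j(T)=I+2\RE(b_jT)$. Write multiplication by $z$, from $W$ to $W\oplus(V\ominus W)$, as $\smat{T_1\\T_2}$, so that $\rho_j(T_1)>0$. If some $\omega\in\Comp$ has $\RE(b_j\omega)>0$ for all $j$, take $T=\smat{T_1&0\\T_2&c\omega I}$ with $c>0$ large. Otherwise $\Omega$ is a strip, and after a rotation the $b_j$ are real. Then take $T=\smat{T_1&-T_2^*\\T_2&0}$. This proves \eqref{ext}.

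The eigenvalues of $T$ lie in $\Omega$, so $I-A_0\otimes T$ is invertible. Let $\mathbf 1,\mathbf e,\mathbf F$ be the tuples of rows of $I,e,F$. By \eqref{ext}, $(I-A_0\otimes T)\mathbf e=(B_0\otimes I)\mathbf 1$, and hence $F(T)\mathbf 1=\mathbf F$. Therefore $L(\Phi_F)=\|\mathbf 1\|^2-\|F(T)\mathbf 1\|^2\ge0$, a contradiction.
\end{proof}

For three discs we argue differently. We show that, apart from a finite rank piece, the decomposition of Proposition~\ref{analytic} involves only directions in which $\Phi_F(T)\ge0$ holds with room to spare. In those directions Lemma~\ref{psatz} applies.

\begin{theorem}\label{three}
Let $k=3$ and let $\Omega$ be regular. A function $F\in\cM_n(\cR)$ has a contractive realization of finite order if and only if $\|F\|_{\cT_\Omega}\le1$.
\end{theorem}

\begin{proof}
Necessity is part of Lemma~\ref{lurk}. Assume $\|F\|_{\cT_\Omega}\le1$. By Theorem~\ref{two} we may assume that the three circles are distinct and that the interiors of the discs cover the sphere.

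Write $\rho_j(z,w)=[1\ \ \bar w]\,J_j\smat{1\\z}$. Some convex combination of $J_1,J_2,J_3$ is positive definite. Otherwise, separation gives a nonzero $G\ge0$ with $\tr GJ_j\le0$ for all $j$. Subtract from $G$ the largest multiple of $\smat{1&0\\0&0}$ that leaves it positive semidefinite. Since $\rho_j(0,0)>0$, the inequalities persist and the result has rank one. It defines a point of the sphere outside all three open discs, which is excluded. So there are $\theta_j\ge0$ and $\delta>0$ with
\begin{equation}\label{cover}
\theta_1\rho_1(T)+\theta_2\rho_2(T)+\theta_3\rho_3(T)\ge\delta I\quad\text{for all }T .
\end{equation}

\emph{Step 1: the rows dominated by $\Phi_F$.}
Define
\[
\cK=\{f\in\cO^n:\ \text{there is }c>0\text{ with }f(T)^*f(T)\le c\,\Phi_F(T)\text{ for all }T\in\cT_\Omega\}.
\]
By \eqref{calculus} this is an $\cO$-module. The set $\Omega$ has finitely many components, none of them a point. The ring of analytic germs on each component is a principal ideal domain, because a nonzero germ is a polynomial times a unit. So on each component $\cK$ has a basis
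\begin{equation}\label{smith}
\phi_1\omega_1,\dots,\phi_l\omega_l,
\end{equation}
where $\omega_1,\dots,\omega_n$ is a basis of all analytic rows and the $\phi_i$ are nonzero scalar germs.

The ring $\cR$ is also a principal ideal domain. Let the rows of $b$ be a basis of the $\cR$-module $\cK\cap\cR^n$; there may be no rows. Scale $b$ so that $b(T)^*b(T)\le\Phi_F(T)$ on $\cT_\Omega$. Proposition~\ref{analytic}, applied to $\smat{F\\b}$, gives
\begin{equation}\label{decb}
\Phi_F=b^*b+\sum_{j=0}^3\rho_jh_j^*h_j .
\end{equation}
Put $\cK_j=\{\xi^*h_j:\xi\in E_j\}$. From \eqref{decb} and \eqref{cover},
\begin{equation}\label{inK}
\cK_0\subseteq\cK,\qquad\cK_1\cap\cK_2\cap\cK_3\subseteq\cK .
\end{equation}

\emph{Step 2: the space $E_j''=\{\xi\in E_j:\xi^*h_j\in\cK\}$ is closed and has finite codimension.}
For $j=0$ this follows from \eqref{inK}. For $z\in\Omega$, let $\cN(z)\subseteq\Comp^n$ be the common kernel of all $f(z)$, $f\in\cK$. If $\nu\in\cN(z)$, then $h_0(z)\nu=0$, and Proposition~\ref{analytic}(ii) yields
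\[
\sum_{j=1}^3\rho_j(z,w)\,Qh_j(z)\nu=0,\qquad w\in\Comp .
\]
The function $\rho_j(z,\cdot)$ is affine in $\bar w$, and its zero is the reflection of $z$ in $\partial\Omega_j$. Reflections in distinct circles agree at no more than two points. So for $z$ outside a finite set $Z$, these three functions are pairwise linearly independent. The three vectors $Qh_j(z)\nu$ are then multiples of one another, with nonzero factors. This is where we use $k=3$.

Let $E_j'$ be the linear span of the vectors $h_j(z)\nu$ with $z\in\Omega\setminus Z$ and $\nu\in\cN(z)$. We have shown that $QE_1'=QE_2'=QE_3'$. Given $\xi\in E_1'$ and $j\in\{2,3\}$, choose $\xi_j\in E_j'$ with $Q\xi_j=Q\xi$. By Proposition~\ref{analytic}(i), the row
\[
\xi^*h_1-\xi_j^*h_j=(\xi-\xi_j)^*(I-Q)h
\]
lies in a fixed finite dimensional space. Hence $\xi^*h_1\in\cK_1\cap\cK_2\cap\cK_3\subseteq\cK$ for all $\xi$ in a subspace of finite codimension in $E_1'$. By the definition of $\cN(z)$, any such $\xi$ is orthogonal to $E_1'$, and so is zero. Thus $E_1'$ is finite dimensional, and likewise $E_2'$ and $E_3'$.

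Now let $\xi\in E_j\ominus E_j'$, and write $\xi^*h_j=\sum_ic_i\omega_i$ on a component of $\Omega$, as in \eqref{smith}. This row annihilates $\cN(z)$ for $z\notin Z$, so $c_i=0$ for $i>l$. It belongs to $\cK$ exactly when, on each component, $\phi_i$ divides $c_i$ for $i\le l$. These are finitely many continuous linear conditions on $\xi$. As $E_j''\perp E_j'$, Step 2 is proved.

Split $h_j=h_j'+h_j''$ according to $E_j=(E_j\ominus E_j'')\oplus E_j''$. Each $h_j'$ is a finite matrix. Put
\begin{equation}\label{Psi}
\Psi:=\Phi_F-\sum_{j=1}^3\rho_j\,h_j'^*h_j'=b^*b+\sum_{j=0}^3\rho_j\,h_j''^*h_j'' .
\end{equation}
By the first expression, $\Psi=\sum_i\pm\psi_i^*\psi_i$ with finitely many linearly independent $\psi_i\in\cO^n$. Each $\psi_i$ is a linear combination of rows of the functions $\Psi(\cdot,w)$, $w\in\Omega$. By the second expression, $\psi_i\in\cK$.

\emph{Step 3: division by $b$.}
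There is a meromorphic matrix $v$ on $\Omega$ such that $bv=I$ and $fv$ is analytic for every $f\in\cK$. Indeed, on a component let $\hat b$ be the matrix with rows \eqref{smith}, and write $b=g\hat b$ with $g$ analytic. Suppose $c\,g(\lambda)=0$ for a constant row $c\ne0$ and a point $\lambda$ of the component. Then $cb/(z-\lambda)\in\cK\cap\cR^n$, which is impossible since the rows of $b$ are a basis. So $g$ has full row rank at every point, and hence an analytic right inverse $g'$. Take $v=\hat vg'$, with $\hat v$ a meromorphic right inverse of $\hat b$.

The functions $h_j''v$ have no poles on $\Omega$, because none of their coordinates has. Therefore \eqref{Psi} gives
\begin{equation}\label{strict}
(v^*\Psi v)(T)\ge I,\qquad T\in\cT_\Omega .
\end{equation}

\emph{Step 4: passing to rational functions.}
The $\cR$-module $\cK/(\cK\cap\cR^n)$ is torsion free, so the classes of the $\psi_i$ generate a free submodule. Let the rows of a matrix $f$ be elements of $\cK$ that lift a basis of it. These rows are linearly independent over $\Comp(z)$ modulo the rational rows. Moreover $\psi_i=r_i\smat{b\\f}$ for some rows $r_i$ over $\cR$, and so $\psi_iv=r_i\smat{I\\fv}$.

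By Runge's theorem, choose a matrix $\tilde f$ over $\cR$ that is uniformly close to $fv$ near $\Omega$. Put
\[
\tilde\psi_i=r_i\smat{I\\\tilde f},\qquad\Theta=\sum_i\pm\tilde\psi_i^*\tilde\psi_i,
\]
with the same signs as in $\Psi$. For a close enough approximation, \eqref{strict} and \eqref{calculus} give $\Theta(T)\ge\frac12I$ on $\cT_\Omega$. Lemma~\ref{psatz} then shows that $b^*\Theta b\in\cC_n$.

By the independence of the rows of $f$, there is a $\Comp(z)$-linear map $\Lambda$, from the meromorphic rows on $\Omega$ to the rational rows, that fixes the rational rows and satisfies $\Lambda f=\tilde fb$ row by row. Then $\Lambda\psi_i=\tilde\psi_ib$. Finite sums of kernels $\chi^*\psi$ of meromorphic rows form an algebraic tensor product over $\Comp$. Hence $\chi^*\psi\mapsto(\Lambda\chi)^*(\Lambda\psi)$ is a well defined linear map on them, and it commutes with multiplication by $\rho_j$. Apply it to the first equality in \eqref{Psi}:
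\[
\Phi_F=\sum_{j=1}^3\rho_j\,(\Lambda h_j')^*(\Lambda h_j')+b^*\Theta b .
\]
Away from finitely many poles, this is a decomposition \eqref{dec} with finitely many rows. Lemma~\ref{lurk} completes the proof.
\end{proof}

For an arbitrary number of discs, analyticity across the boundary gives a quantitative form of the theorem of \cite{BPWW}. The expansion in the proof is the classical Jacobi series; see \cite{Walsh}.

\begin{theorem}\label{log}
Let $\Omega$ be regular, and let $F\in\cM_n(\cR)$ satisfy $\|F\|_{\cT_\Omega}\le1$. There is a constant $c=c(\Omega,F)$ such that, for $0<\eps\le\frac12$, the function $(1-\eps)F$ has a contractive realization of order at most $c\log(1/\eps)$.
\end{theorem}

\begin{proof}
Let the decomposition of Proposition~\ref{analytic} hold on a bounded open set $U\supset\Omega$ that contains no pole of $F$. By Runge's theorem there is a rational $\phi_0$ with $|\phi_0|<\frac12$ on $\Omega$ and $|\phi_0-3|<1$ off $U$. Let $q$ be the least common denominator of $F$. Put $\phi=z^{N_1}\phi_0^{N_2}/q$, with $N_1$ large and then $N_2$ large. Using \eqref{calculus} and $0\in\Omega$, we obtain
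\[
\|\phi\|_{\cT_\Omega}<1,\qquad\{|\phi|\le4\}\subset U .
\]
Let $V_N$ be the space of rational functions whose poles on the sphere, with multiplicities, are among those of $\phi^N$. By the choice of $\phi$, the space $V_1$ contains $z$ and the entries of $F$.

Choose a basis $(\psi_l)$ of $V_1$ with $\|\psi_l\|_{\cT_\Omega}<1$. We can write
\[
\frac{\phi(\zeta)-\phi(z)}{\zeta-z}=\sum_l\chi_l(\zeta)\psi_l(z),\qquad\chi_l\in V_1 .
\]
For $g$ analytic near $\{|\phi|\le R\}$ and $|\phi(z)|<R$, Cauchy's formula becomes
\begin{equation}\label{jacobi}
g(z)=\sum_{i\ge0}\sum_l\phi(z)^i\psi_l(z)\,\frac1{2\pi\ii}\int_{|\phi|=R}\frac{g(\zeta)\chi_l(\zeta)}{\phi(\zeta)^{i+1}}\,d\zeta .
\end{equation}
If $g\in V_N$, the integrals with $i\ge N+2$ vanish, because the integrand is analytic on $\{|\phi|\ge R\}$ and is $O(\zeta^{-2})$ at infinity.

Let $h_{j,N}$ be the part $i<N$ of the series for $h_j$, with $R=4$. Then $h_j-h_{j,N}=O(2^{-N})$ on $\{|\phi|\le2\}$. Hence the Hermitian kernel
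\[
K_N=\Phi_F-\sum_{j=0}^k\rho_j\,h_{j,N}^*h_{j,N}
\]
is $O(2^{-N})$ when both variables lie in that set. Each $h_{j,N}$ maps into a space of dimension $O(N)$, and the entries of $K_N(\cdot,w)$ lie in $V_{N+1}$.

Expand $K_N$ by \eqref{jacobi} in both variables, with $R=2$. This gives $K_N=\beta^*H\beta$, where $\beta$ is the column of the blocks $\phi^i\psi_lI_n$, $i\le N+2$, and $H$ is a Hermitian matrix with $\|H\|=O(N2^{-N})$. So, for a number $\eta_N=O(N^22^{-N})$,
\[
K_N+\eta_NI=\beta^*\big(H+\|H\|I\big)\beta+\|H\|\sum_{i\le N+2}\sum_l\big(1-(\phi^i\psi_l)^*(\phi^i\psi_l)\big)I .
\]
By telescoping, the last sum is a nonnegative combination of the $O(N)$ kernels $1-\psi_l^*\psi_l$ and $(\phi^i\psi_l)^*(1-\phi^*\phi)(\phi^i\psi_l)$. Lemma~\ref{psatz}, applied to $1-\psi_l^*\psi_l$ and $1-\phi^*\phi$, shows that each of these lies in $\cC_1$, with a number of terms independent of $N$. Thus $\Phi_F+\eta_NI$ is a sum of $O(N)$ generators of $\cC_n$.

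Finally, $(1-\eps)^{-2}\Phi_{(1-\eps)F}=\Phi_F+\eta I$ with $\eta\ge\eps$. Choose $N=O(\log(1/\eps))$ with $\eta_N\le\eps$, and apply Lemma~\ref{lurk}.
\end{proof}

\section{A counterexample on an intersection of five discs}\label{s4}

The four circles of radius $3$ in \eqref{example} are orthogonal to the unit circle, so $\Omega$ is a regular quadrilateral in the hyperbolic disc. We exhibit an Agler decomposition of $F$ of infinite rank. We then show that every decomposition of $(1-\eps)F$ is close to it.

\begin{theorem}\label{five}
Let $\Omega$ and $F$ be given by \eqref{example}. Then $\Omega$ is regular and $\|F\|_{\cT_\Omega}=1$. There is $c\in(0,1)$ with the following property: if $0\le\eps\le\frac12$ and $(1-\eps)F$ has a contractive realization of order $m$, then $\eps\ge c^m$. In particular, $F$ has no contractive realization of finite order.
\end{theorem}

\begin{proof}
Put $t=\sqrt5-2$, so that $t^{-1}=\sqrt5+2$. Write $z=x+\ii y$ and $r=|z|^2$. The unit disc has the kernel $1-z\bar w$, and the other four discs have the kernels
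\[
\rho_{\sigma\tau}(z,w)=1+z\bar w-\sqrt5\,\sigma(z+\bar w)+\ii\sqrt5\,\tau(z-\bar w),\qquad\sigma,\tau\in\{+1,-1\}.
\]
On $\Omega$ we have $1+r\ge2\sqrt5(|x|+|y|)\ge2\sqrt5|z|$ and $|z|\le1$, so $|z|\le t$. At a point of $\Omega$ where $\rho_{\sigma\tau}(z,z)=0$, the derivative of this function in the direction $-z$ is $1-r>0$. Hence $\Omega$ is regular. Note also that $(-t,t)\subset\Omega^\circ$ and $|F(-t)|=1$.

\emph{Step 1: a decomposition.}
Define
\begin{gather*}
\ell_+(z)=t+z,\qquad\ell_-(z)=1-tz,\\
q_{\sigma\tau}(z)=\ell_\sigma(z)\ell_\tau(-\ii z),\qquad R_{\sigma\tau}=\rho_{\sigma\tau}\,q_{\sigma\tau}^*q_{\sigma\tau}.
\end{gather*}
We have $|\ell_\sigma(z)|^2=t\big(\sqrt5(1+r)+2\sigma(x-1+r)\big)$. The same formula with $\tau,y$ in place of $\sigma,x$ gives $|\ell_\tau(-\ii z)|^2$. Summing over the signs,
\begin{align*}
\sum_{\sigma,\tau}R_{\sigma\tau}(z,z)&=20t^2(1+r)\big((1+r)^2-4x(x-1+r)-4y(y-1+r)\big)\\
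&=20t^2(1-r^2)(1-r+4x+4y)=180t^2(1-r^2)\,\Phi_F(z,z).
\end{align*}
By polarization, for $z,w\in\mathbb D$,
\begin{equation}\label{series}
\Phi_F=\kappa\sum_{\sigma,\tau}R_{\sigma\tau},\qquad\kappa(z,w)=\frac1{180t^2(1-z^2\bar w^2)}=\frac1{180t^2}\sum_{i\ge0}z^{2i}\bar w^{2i}.
\end{equation}
The series converges uniformly near $\Omega\times\Omega$. So $\Phi_F(T)\ge0$ on $\cT_\Omega$, and $\|F\|_{\cT_\Omega}=1$.

\emph{Step 2: a family of functionals that vanish at $\Phi_F$.}
Let $\ell(z)=\ell_+(z)\ell_-(z)=t(1+4z-z^2)$. For $0<\lambda<t$ and a Hermitian kernel $K$, put
\[
L_\lambda(K)=\frac{K(\lambda,\lambda)}{\ell(\lambda)}+\frac{K(-\lambda,-\lambda)}{\ell(-\lambda)}-2\RE\frac{K(\lambda,-\lambda)}{\ell(-\ii\lambda)} .
\]
The identity $\ell_\sigma(-z)\ell_{-\sigma}(z)=t(1+z^2-2\sqrt5\sigma z)$ gives
\[
t\rho_{\sigma\tau}(\pm\lambda,\pm\lambda)=\ell_\sigma(\mp\lambda)\ell_{-\sigma}(\pm\lambda),\qquad t\rho_{\sigma\tau}(\lambda,-\lambda)=\ell_\tau(\ii\lambda)\ell_{-\tau}(-\ii\lambda).
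\]
So for $K=R_{\sigma\tau}$, each of the three quotients in $L_\lambda(K)$ equals
\[
\omega_{\sigma\tau}(\lambda)=t^{-1}\ell_\sigma(\lambda)\ell_\sigma(-\lambda)|\ell_\tau(\ii\lambda)|^2>0 .
\]
Hence, for every vector-valued $g$,
\begin{equation}\label{Ldiff}
L_\lambda(R_{\sigma\tau}\,g^*g)=\omega_{\sigma\tau}(\lambda)\,\|g(\lambda)-g(-\lambda)\|^2 .
\end{equation}
Together with \eqref{series} this shows $L_\lambda(\Phi_F)=0$.

Furthermore, $\ell(\pm\lambda)>0$ and
\[
\frac{\ell(\lambda)\ell(-\lambda)}{|\ell(\ii\lambda)|^2}=\frac{(1-\lambda^2)^2-16\lambda^2}{(1+\lambda^2)^2+16\lambda^2}<\Big(\frac{1-\lambda^2}{1+\lambda^2}\Big)^2<1 .
\]
Therefore $L_\lambda(g^*g)$ and $L_\lambda((1-z\bar w)g^*g)$ are positive definite quadratic forms in the pair $(g(\lambda),g(-\lambda))$.

\emph{Step 3: a determinant.}
Let $\Delta(z,w)$ be the determinant of the $4\times4$ matrix $[R_{\sigma\tau}(\sigma'z,\tau'w)]$, indexed by the pairs of signs $(\sigma',\tau')$ and $(\sigma,\tau)$. It is a polynomial in $z$ and $\bar w$. At $(z,w)=(t,\ii t)$ the entries vanish unless $\sigma\le\sigma'$ and $\tau\le\tau'$, because $q_{+\tau}(-t)=q_{\sigma+}(-\ii t)=0$. The diagonal entries are nonzero, since
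\[
\rho_{\sigma\tau}(\sigma t,\ii\tau t)=\ii\sigma\tau-t^2,\qquad q_{\sigma\tau}(\sigma t)\,q_{\sigma\tau}(\ii\tau t)\ne0 .
\]
So $\Delta\not\equiv0$, and we can fix nondegenerate compact intervals $I_1,I_2\subset(0,t)$ such that $\Delta$ has no zero on $I_1\times I_2$.

\emph{Step 4: the lower bound.}
Let $(1-\eps)F$ have a contractive realization of order $m$; necessarily $m\ge1$. The $q_{\sigma\tau}$ have no zeros in $\Omega^\circ$. So Lemma~\ref{lurk} gives, on $\Omega^\circ$,
\begin{equation}\label{near}
\Phi_F+\eta=h_0^*h_0+(1-z\bar w)h_1^*h_1+\sum_{\sigma,\tau}R_{\sigma\tau}\,g_{\sigma\tau}^*g_{\sigma\tau},
\end{equation}
where $\eta=(1-\eps)^{-2}-1\le6\eps$ and each $g_{\sigma\tau}$ takes values in $\Comp^m$. From now on all implied constants are absolute.

Let $\lambda\in I_1\cup I_2$. The diagonal of \eqref{near} shows that $g_{\sigma\tau}(\pm\lambda)=O(1)$. Applying $L_\lambda$ to \eqref{near} and using Step 2, we find that $h_0(\pm\lambda)$, $h_1(\pm\lambda)$ and $g_{\sigma\tau}(\lambda)-g_{\sigma\tau}(-\lambda)$ are all $O(\sqrt\eps)$.

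Now subtract \eqref{series} from \eqref{near} at the four points $(\sigma'\lambda,\tau'\mu)$, where $\lambda\in I_1$ and $\mu\in I_2$:
\[
\sum_{\sigma,\tau}R_{\sigma\tau}(\sigma'\lambda,\tau'\mu)\big(g_{\sigma\tau}(\mu)^*g_{\sigma\tau}(\lambda)-\kappa(\lambda,\mu)\big)=O(\sqrt\eps).
\]
By Step 3 we can solve this system, and in particular
\begin{equation}\label{close}
g_{++}(\mu)^*g_{++}(\lambda)=\kappa(\lambda,\mu)+O(\sqrt\eps)\quad\text{on }I_1\times I_2 .
\end{equation}

Let $x_0,\dots,x_m$ divide the interval $\{\lambda^2:\lambda\in I_1\}$ into $m$ equal parts, and define $y_0,\dots,y_m$ likewise from $I_2$. The Cauchy matrix $G=[(1-x_iy_j)^{-1}]_{i,j=0}^m$ is invertible, and the entries of its inverse have moduli
\[
\frac{\prod_l(1-x_iy_l)(1-x_ly_j)}{(1-x_iy_j)\prod_{l\ne i}|x_i-x_l|\prod_{l\ne j}|y_j-y_l|}.
\]
As $i!\,(m-i)!/m^m\ge(2\mathrm e)^{-m}$, we get $\|G^{-1}\|\le C^m$ for an absolute constant $C$. The left side of \eqref{close} has rank at most $m$. So $G$ is within $O(m\sqrt\eps)$ of a singular matrix, and $C^{-m}=O(m\sqrt\eps)$. This proves $\eps\ge c^m$ for a suitable $c\in(0,1)$.
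\end{proof}

Theorems~\ref{two}, \ref{three}, \ref{log} and \ref{five} together give Theorem~\ref{main}.

\section{The case of the annulus}\label{s5}

Let $\Omega=\{r\le|z|\le R\}$, where $0<r<R$, with $\Pp(z)=\diag(R,z)$ and $\Pm(z)=\diag(z,r)$. In \cite{BPWW} a realization is obtained when $\sup_\Omega\|F\|<(3-\sqrt3)/4$. It is also shown there that the Agler norm is the infimum of the supremum norms of rational extensions to the closed bidisc. Our results sharpen these statements as follows.

\begin{corollary}
Let $F\in\cM_n(\cR(\Omega))$ have McMillan degree $d$.
\begin{enumerate}[\rm(i)]
\item We have $\|F\|_{\cT_\Omega}\le1$ if and only if $F$ has a contractive realization of order $d$. For no $d\ge1$ can this order be lowered in general.
\item If $\sup_\Omega\|F\|\le\frac12$, then $F$ has a contractive realization of order $d$. The constant $\frac12$ is the best possible.
\item There is a rational matrix function $G$, analytic on the open bidisc, such that $G(z/R,r/z)=F(z)$ and $\sup_{\mathbb D^2}\|G\|=\|F\|_{\cT_\Omega}$.
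\end{enumerate}
\end{corollary}

\begin{proof}
(i) The equivalence follows from Theorem~\ref{two} and Lemma~\ref{lurk}. Let $F(z)=(z/R)^d$, and take the decomposition that Lemma~\ref{lurk} attaches to a realization. Evaluating it at $z=w$ on the outer circle gives $h_0=h_2=0$. So $h_1^*h_1$ is a positive multiple of $\sum_{i<d}(z\bar w/R^2)^i$, which has rank $d$.

(ii) Putinar and Tsikalas \cite{PT} proved that $\|F\|_{\cT_\Omega}\le2\sup_\Omega\|F\|$ for matrix functions of all sizes. By \cite{Tsikalas}, the factor $2$ cannot be lowered. Now use (i).

(iii) We may assume $\|F\|_{\cT_\Omega}=1$. Take the realization from (i), and put $G=D+CZ(I-AZ)^{-1}B$ with $Z=z_1I_d\oplus z_2I_d$. Then $G(z/R,r/z)=F(z)$, and $\mu=\sup_{\mathbb D^2}\|G\|\le1$. A rational matrix function bounded by one on $\mathbb D^2$ has a finite dimensional contractive realization \cite{Knese}. Restricting that of $G/\mu$ gives a realization \eqref{real} of $F/\mu$, so $\mu\ge1$ by Lemma~\ref{lurk}.
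\end{proof}

In (iii) we do not claim that $G$ is free of singularities on the torus.

\end{document}
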